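\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lemm}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathrm{D}}
\numberwithin{equation}{section}

\begin{document}

\title[Vlasov--Riesz system beyond the Coulomb singularity]
{Global well-posedness for a spherically symmetric Vlasov--Riesz system beyond the Coulomb singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Vlasov equation in dimension $d=2,3$ with an attractive or repulsive potential $|x|^{-(d-2+s)}$, $0<s\le\frac12$. We prove that spherically symmetric data of arbitrary size which vanish on the radial orbits generate unique global classical solutions. For general symmetric data and $s<\frac12$, we obtain global solutions which are locally Lipschitz away from these orbits.
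\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the global existence of large classical solutions to the Vlasov--Riesz system
\begin{equation}\label{VR}
\left\{\begin{array}{l}
\partial_t f+v\cdot\nabla_x f-\nabla U\cdot\nabla_v f=0,\\
U=K\star\rho,\qquad \rho=\int_{\RR^d}f\,dv,\\
f_{|t=0}=f^0.
\end{array}\right.
\end{equation}
The unknown $f(t,x,v)\ge0$ is a density of particles with position $x\in\RR^d$ and velocity $v\in\RR^d$, where $d\in\{2,3\}$. The particles interact through the potential
$$
K(x)=\kappa|x|^{-a},\qquad a=d-2+s,\qquad 0<s\le1,
$$
which is repulsive for $\kappa>0$ and attractive for $\kappa<0$. The number $s$ measures how much more singular $K$ is than the Coulomb potential: the operator $\rho\mapsto\nabla^2U$ has order $s$.

The Coulomb case, which corresponds to $s=0$ with a logarithmic potential in the plane, is the Vlasov--Poisson system. Its large classical solutions are global. This is due to Ukai and Okabe \cite{UO} in dimension two. In dimension three it was proved first for spherically symmetric data by Batt \cite{Ba}, then for axially symmetric data by Horst \cite{Ho}, and finally for general data by Pfaffelmoser \cite{Pf} and by Lions and Perthame \cite{LP}; see also \cite{Sc,Re}.

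Much less is known for $s>0$. The case $d=3$, $s=1$ is the Vlasov--Manev system, for which local existence and gravitational collapse were established in \cite{BDIV,IVDB}. Choi and Jeong \cite{CJ} developed the local theory for Riesz potentials and obtained singularities in the attractive case when $a\ge2$. Small solutions in dimension three are global and scatter, see Huang and Kwon \cite{HK}. When $a<2$ the energy excludes the virial mechanism of collapse, and it is natural to ask whether large solutions stay smooth. To our knowledge, no result of this kind is available in dimension $d\ge2$ for any $s>0$, even under spherical symmetry.

The obstruction does not come from large velocities. Suppose that the support of $f$ is known to be bounded, so that $\rho\in L^\infty$. For $s=0$, the Hessian $\nabla^2U$ is then controlled by $\log\|\nabla\rho\|_{L^\infty}$, and regularity follows. For $0<s<1$ the force is only of class $C^{1-s}$, the Hessian is controlled by $\|\nabla\rho\|_{L^\infty}^s$, and differentiating \eqref{VR} leads to
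$$
\frac{d}{dt}\|\nabla f\|_{L^\infty}\lesssim\big(1+\|\nabla f\|_{L^\infty}\big)^{1+s}.
$$
Thus the continuation criterion on which the Coulomb theory rests is lost as soon as $s>0$.

We call a function of $(x,v)$ \emph{symmetric} if it is invariant under $(x,v)\mapsto(Qx,Qv)$ for all $Q\in SO(d)$. By a \emph{classical solution} we mean a $C^1$ solution whose support is compact on bounded time intervals. Our main result reads as follows.

\begin{Theo}\label{main}
Let $d\in\{2,3\}$, $\kappa\in\RR$ and $0<s\le\frac12$. Let $f^0\in C^1_c(\RR^{2d})$ be symmetric and assume that, for some $A>0$,
\begin{equation}\label{van}
0\le f^0(x,v)\le A\,|x\wedge v|.
\end{equation}
Then \eqref{VR} has a unique global classical solution $f$, which is $C^\infty$ if $f^0$ is. If $d=3$, the velocity support is bounded uniformly in time and
$$
\|\nabla_{x,v}f(t)\|_{L^\infty}\le
\begin{cases}
C_0e^{C_0t}&\text{if } s<\frac12,\\
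C_0e^{C_0t^2}&\text{if } s=\frac12.
\end{cases}
$$
\end{Theo}

In dimension three this covers all the potentials $\pm|x|^{-a}$ with $1<a\le\frac32$. We add some comments on the assumptions.

\begin{Rema}
Condition \eqref{van} involves no smallness. It says that $f^0$ vanishes on the radial orbits $\{x\wedge v=0\}$, and it allows the support to contain them. The data satisfying it are dense in $L^p$, $p<\infty$, among the nonnegative symmetric functions. Without \eqref{van}, and for $s<\frac12$, we construct in Proposition \ref{weak} a global solution which is locally Lipschitz outside the radial orbits. It agrees with the classical solution as long as the latter exists. Hence the gradient of a symmetric solution can only blow up at zero angular momentum.
\end{Rema}

\begin{Rema}
We do not settle the problem for $s>\frac12$, for data without symmetry, or on the radial orbits when \eqref{van} fails. The exponent $\frac12$ is the limit of our main estimate. To see why, take $d=3$ and consider the particles moving freely on the lines that miss the unit ball,
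$$
f(x,v)=F(|v|)\,\mathbf 1_{\{|x\wedge v|\ge|v|\}}.
$$
Their density is $\rho=c\,(1-|x|^{-2})_+^{1/2}$. For $s>\frac12$, a particle at rest at distance $\varepsilon$ inside the unit sphere sees $|\Delta K\star\rho|\approx\varepsilon^{\frac12-s}$ at all times, so averaging in time does not help. This example concerns the estimate only and does not produce a singular solution of \eqref{VR}.
\end{Rema}

We now describe the idea of the proof. The derivatives of the characteristic flow satisfy
$$
\ddot Y+\nabla^2U(t,X(t))\,Y=0,
$$
where $X$ is a characteristic. We give up bounding the coefficient of this equation and show instead that
\begin{equation}\label{idea}
\nabla^2U(t,X(t))=\dot W(t)+B(t),
\end{equation}
with $W$ and $B$ bounded if $s<\frac12$, and with a logarithmic loss in $B$ if $s=\frac12$. The new unknown $\Gamma=\dot Y+WY$ then solves
$$
\dot Y=\Gamma-WY,\qquad \dot\Gamma=W\Gamma-(B+W^2)Y,
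$$
and $\dot W$ has disappeared.

The reason for \eqref{idea} is that, by symmetry, the sources form spherical shells. A shell crossing the particle $X$ with a nonzero relative speed $\sigma$ contributes a time derivative to the Hessian. At the length scale $\ell$, the corrector $W$ is thus built with a regularization of $1/\sigma$ at $|\sigma|\approx\sqrt\ell$. Two errors remain: the contribution of the slow shells, and the commutator of the corrector with the acceleration. Both are of order $\ell^{\frac12-s}$, whereas the Hessian itself is of order $\ell^{-s}$. Near the origin the centrifugal acceleration is of order $1/|x|$, and this is compensated by \eqref{van}.

Some of these ingredients have a history. Absorbing a term that loses derivatives into a new unknown, at the price of a commutator with the transport, is the method of Hmidi, Keraani and Rousset \cite{HKR} for a critical Boussinesq system. In kinetic theory, Glassey and Strauss \cite{GS} trade derivatives of the fields for derivatives along characteristics, and Rein and Rendall \cite{RR} change unknowns in the linearized characteristic system of the symmetric Einstein--Vlasov equations. Splitting according to the relative velocity is the principle of the averaging lemmas \cite{GLPS}. It also underlies \cite{Pf,Sc}, where the force, rather than its gradient, is integrated along trajectories. Our bound on the velocities follows Horst \cite{Ho}.

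Section \ref{prel} introduces a dyadic decomposition of the potential and a truncated system. The decomposition \eqref{idea} is proved in Section \ref{comm}. Section \ref{ode} contains two estimates for second order differential equations. In Section \ref{secweak} we bound the velocities and treat general symmetric data. Theorem \ref{main} is proved in Section \ref{secproof}, and two lemmas on radial convolutions are postponed to the appendix.

\section{Notations and preliminaries}\label{prel}

\subsection{Notations}
From now on $d\in\{2,3\}$ and $0<s\le\frac12$.

$\bullet$ We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ depending only on $d,s,\kappa$. Constants denoted by $C_0$ may also depend on $f^0$, and constants denoted by $C_T$ on $f^0$ and on a time $T$. None of them depends on the truncation parameter $n$ introduced below.

$\bullet$ We set $|x\wedge v|^2=|x|^2|v|^2-(x\cdot v)^2$, and $\underline r=\min(r,1)$ for $r\ge0$.

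$\bullet$ A radial function of $x$ is identified with a function of $|x|$. Matrices carry the operator norm.

\subsection{The truncated system}
Fix a smooth function $\chi:\RR_+\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty[$. We define
$$
K_{-1}(x)=\big(1-\chi(|x|)\big)K(x),\qquad H(x)=\big(\chi(|x|)-\chi(2|x|)\big)K(x),
$$
and $K_j(x)=2^{ja}H(2^jx)$ for $j\in\NN$. The function $H$ is smooth, radial and supported in the unit ball. The function $K_{-1}$ is smooth and bounded with all its derivatives. Since $a=d-2+s$,
\begin{equation}\label{Kj}
\|\nabla K_j\|_{L^1}\lesssim2^{-j(1-s)},\qquad\|\nabla^2K_j\|_{L^1}\lesssim2^{js},\qquad j\in\NN.
\end{equation}
The partial sums
$$
K^n(x)=\sum_{j=-1}^nK_j(x)=\big(1-\chi(2^{n+1}|x|)\big)K(x)
$$
satisfy
\begin{equation}\label{Kn}
|K^n(x)|\lesssim|x|^{-a},\qquad|\nabla K^n(x)|\lesssim|x|^{-a-1},\qquad\|\nabla(K-K^n)\|_{L^1}\lesssim2^{-n(1-s)}.
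\end{equation}

We denote by $(\mathrm{V}_n)$ the system \eqref{VR} with $K$ replaced by $K^n$. This kernel is smooth with bounded derivatives. Therefore, for $0\le f^0\in C^1_c$, the system $(\mathrm{V}_n)$ has a unique global classical solution \cite{BH,Do}. It is given by
$$
f(t,Z_t(z))=f^0(z),
$$
where $Z_t=(X(t),\dot X(t))$ is the flow of the characteristic equation $\ddot X=-\nabla U(t,X)$. The $L^p$ norms of $f$ and the energy
$$
\frac12\iint|v|^2f\,dx\,dv+\frac12\int U\rho\,dx
$$
are conserved. The flow is Hamiltonian, so its Jacobian matrix is symplectic and has the same norm as its inverse. It follows that
\begin{equation}\label{chain}
|\nabla_{x,v}f(t,Z_t(z))|\le|\nabla f^0(z)|\,|DZ_t(z)|.
\end{equation}

If $f^0$ is symmetric then so is $f(t)$, by uniqueness. In this case $\rho$ and $U$ are radial, and $|X\wedge\dot X|$ is constant along each characteristic. Finally, we write
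$$
U=\sum_{j=-1}^nU_j,\qquad U_j=K_j\star\rho,
$$
and we note that
\begin{equation}\label{low}
\|\nabla^2U_{-1}\|_{L^\infty}\lesssim\|f^0\|_{L^1}.
\end{equation}

\section{The Hessian along a characteristic}\label{comm}

This section contains the main estimate of the paper. We start from the fact that, far from the origin, the convolution of $K_j$ with a radial function is almost one-dimensional. Let
$$
h(\tau)=\int_{\RR^{d-1}}H(\tau,y')\,dy',
$$
which is smooth and supported in $[-1,1]$. The next lemma is proved in the appendix.

\begin{lemm}\label{flat}
Let $\rho$ be bounded and radial, $j\in\NN$ and $\ell=2^{-j}$. Let $x=re$ with $|e|=1$ and $r\ge4\ell$, and set
$$
q=\ell^{-1-s}\int_0^\infty h''\Big(\frac{r-r'}{\ell}\Big)\rho(r')\,dr'.
$$
Then
$$
\big|\nabla^2K_j\star\rho(x)-q\,e\otimes e\big|\lesssim\frac{\ell^{1-s}}{r}\sup_{|y|\le2r}|\rho(y)|.
$$
\end{lemm}

We can now state the precise form of \eqref{idea}.

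\begin{Theo}\label{key}
Let $f\ge0$ be a symmetric classical solution of $(\mathrm{V}_n)$ and let $X$ be one of its characteristics. Let $P\ge1$ and $\lambda>0$, and assume that for all $t\in[0,T]$
\begin{equation}\label{H1}
|v|\le P\ \text{ on }\operatorname{supp}f(t),\qquad|\dot X(t)|\le P,\qquad\|\nabla U(t)\|_{L^\infty}\le P,
\end{equation}
and
\begin{equation}\label{H2}
f(t,y,v)\le\lambda\min\big\{1,\max(|y|,|X(t)|)\big\}\qquad\text{for all }(y,v).
\end{equation}
Then for $0\le j\le n$ there is a matrix-valued function $W_j\in C^1([0,T])$ such that
\begin{align}
|W_j(t)|&\le C\lambda(1+j)2^{-j(1-s)},\label{Wj}\\
\big|\nabla^2U_j(t,X(t))-\dot W_j(t)\big|&\le C\lambda\,2^{-j(\frac12-s)},\label{Bj}
\end{align}
where $C$ depends only on $d,s,\kappa$ and $P$.
\end{Theo}

\begin{proof}[Proof of Theorem \ref{key}]
In this proof the implicit constants may depend on $P$. We set
$$
\ell=2^{-j},\qquad r=|X(t)|,\qquad e=X(t)/r,\qquad\zeta=1-\chi\big(r/(8\ell)\big).
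$$
Thus $\zeta=0$ if $r\le4\ell$ and $\zeta=1$ if $r\ge8\ell$. Every expression containing the factor $\zeta$ is understood to vanish for $r\le4\ell$.

\medskip
$\bullet$ \emph{Reduction to one dimension.}
By \eqref{H1} and \eqref{H2} we have $\rho(t,y)\lesssim\lambda\max(|y|,r)$. If $r\le8\ell$, then \eqref{Kj} gives
$$
|\nabla^2U_j(t,X(t))|\lesssim\ell^{-s}\sup_{|y|\le9\ell}\rho(t,y)\lesssim\lambda\ell^{1-s}.
$$
If $r\ge4\ell$, we apply Lemma \ref{flat}, whose error term is also $O(\lambda\ell^{1-s})$. In all cases
\begin{equation}\label{red}
\big|\nabla^2U_j(t,X(t))-\zeta\,q\,e\otimes e\big|\lesssim\lambda\ell^{1-s}.
\end{equation}
We rewrite the main term as an integral over the phase space. Introduce the following functions of $(t,y,v)$:
$$
b=r(t)-|y|,\qquad\sigma=\dot r(t)-\frac{y\cdot v}{|y|},\qquad
\mathcal M=\frac{\zeta\,e\otimes e}{|\mathbb S^{d-1}|\,|y|^{d-1}}.
$$
The first two are the relative position and the relative speed of $X$ with respect to the shell of $(y,v)$. In polar coordinates,
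\begin{equation}\label{q}
\zeta\,q\,e\otimes e=\ell^{-1-s}\iint\mathcal M\,h''(b/\ell)\,f\,dy\,dv.
\end{equation}
All the integrals below are supported in the region
\begin{equation}\label{region}
r\ge4\ell,\qquad|b|\le\ell,\qquad|v|\le P,
\end{equation}
in which $\frac34r\le|y|\le\frac54r$ and $|\sigma|\le2P$.

Use polar coordinates in $y$, and split $v$ into its radial and tangential parts. The tangential part stays in a ball of radius $P$, and the radial part is $\dot r-\sigma$. Since $f\lesssim\lambda\underline r$ in \eqref{region}, we get for $r\ge4\ell$ and every $\phi\ge0$
\begin{equation}\label{count}
\iint_{|b|\le\ell}\phi(\sigma)\,f\,\frac{dy\,dv}{|y|^{d-1}}\lesssim\lambda\,\underline r\,\ell\int_{-2P}^{2P}\phi(\sigma)\,d\sigma.
\end{equation}

\medskip
$\bullet$ \emph{The corrector.}
Let $\DD_t=\partial_t+v\cdot\nabla_y-\nabla U(t,y)\cdot\nabla_v$. For every $C^1$ function $\Psi$, the Vlasov equation gives
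\begin{equation}\label{dt}
\frac{d}{dt}\iint\Psi f\,dy\,dv=\iint(\DD_t\Psi)f\,dy\,dv.
\end{equation}
We have $\DD_tb=\sigma$ and
$$
\DD_t\sigma=\frac{|X\wedge\dot X|^2}{r^3}-\nabla U(t,X)\cdot e-\frac{|y\wedge v|^2}{|y|^3}+\nabla U(t,y)\cdot\frac{y}{|y|}.
$$
Moreover $|\dot e|\le P/r$, and $|\dot\zeta|\lesssim1/r$ because $\dot\zeta$ vanishes unless $4\ell\le r\le8\ell$. Hence, in the region \eqref{region},
\begin{equation}\label{coef}
|\DD_t\sigma|\lesssim\frac1{\underline r},\qquad|\mathcal M|\lesssim\frac1{|y|^{d-1}},\qquad|\DD_t\mathcal M|\lesssim\frac{1}{r|y|^{d-1}}.
\end{equation}
We regularize $1/\sigma$ by
$$
g(\sigma)=\frac{\sigma}{\sigma^2+\ell}.
$$
Since $1-\sigma g=\ell/(\sigma^2+\ell)$ and $|g'|\le1/(\sigma^2+\ell)$, we have
\begin{equation}\label{g}
\int_\RR|1-\sigma g|\,d\sigma=\pi\ell^{\frac12},\qquad\int_\RR|g'|\,d\sigma\le\pi\ell^{-\frac12},\qquad\int_{-2P}^{2P}|g|\,d\sigma\lesssim1+j.
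\end{equation}
Define
$$
W_j(t)=\ell^{-s}\iint\mathcal M\,h'(b/\ell)\,g(\sigma)\,f\,dy\,dv.
$$
The factor multiplying $f$ vanishes when $r\le4\ell$ and when $|y|\le3\ell$. It is therefore of class $C^1$ in $(t,y,v)$, and $W_j\in C^1$. The estimate \eqref{Wj} follows from \eqref{count}, \eqref{coef} and the last bound in \eqref{g}.

Next we differentiate $W_j$, using \eqref{dt} and the identity
$$
\DD_t\big[h'(b/\ell)g(\sigma)\big]=\ell^{-1}h''(b/\ell)\,\sigma g(\sigma)+h'(b/\ell)\,g'(\sigma)\,\DD_t\sigma.
$$
Comparing the result with \eqref{q}, we find
\begin{align*}
\zeta\,q\,e\otimes e-\dot W_j&=\ell^{-1-s}\iint\mathcal M\,h''(b/\ell)\big(1-\sigma g(\sigma)\big)f\,dy\,dv\\
&\quad-\ell^{-s}\iint\mathcal M\,h'(b/\ell)\,g'(\sigma)\,(\DD_t\sigma)\,f\,dy\,dv\\
&\quad-\ell^{-s}\iint(\DD_t\mathcal M)\,h'(b/\ell)\,g(\sigma)\,f\,dy\,dv\\
&=:\mathrm{I}+\mathrm{II}+\mathrm{III}.
\end{align*}
Each of these terms is estimated by \eqref{count}, \eqref{coef} and \eqref{g}.

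\medskip
$\bullet$ \emph{The slow shells.} We have
$$
|\mathrm{I}|\lesssim\ell^{-1-s}\cdot\lambda\underline r\ell\cdot\ell^{\frac12}\le\lambda\ell^{\frac12-s}.
$$

$\bullet$ \emph{The commutator with the acceleration.} The factor $\underline r$ in \eqref{count} cancels the centrifugal singularity:
$$
|\mathrm{II}|\lesssim\ell^{-s}\,\underline r^{-1}\cdot\lambda\underline r\ell\cdot\ell^{-\frac12}=\lambda\ell^{\frac12-s}.
$$

$\bullet$ \emph{The geometric term.} Since $\underline r\le r$ and $(1+j)\ell^{\frac12}\lesssim1$,
$$
|\mathrm{III}|\lesssim\ell^{-s}r^{-1}\cdot\lambda\underline r\ell\cdot(1+j)\lesssim\lambda\ell^{\frac12-s}.
$$
Together with \eqref{red}, these three bounds give \eqref{Bj}.
\end{proof}

\section{Second order models}\label{ode}

The first proposition shows that the term $\dot W$ in \eqref{idea} is harmless.

\begin{prop}\label{lin}
Let $W\in C^1([0,T])$ and $B\in C([0,T])$ be matrix-valued, with $|W|\le\mu$ and $|B|\le\mu^2$ for some $\mu\ge1$. Then every solution of
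$$
\ddot Y+(\dot W+B)Y=0
$$
satisfies, for $t\in[0,T]$,
$$
|Y(t)|+|\dot Y(t)|\le4\mu e^{3\mu t}\big(|Y(0)|+|\dot Y(0)|\big).
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{lin}]
The function $\Gamma=\dot Y+WY$ satisfies
$$
\dot Y=\Gamma-WY,\qquad\dot\Gamma=W\Gamma-(B+W^2)Y.
$$
Hence $N=\mu|Y|+|\Gamma|$ obeys, almost everywhere,
$$
\dot N\le3\mu^2|Y|+2\mu|\Gamma|\le3\mu N.
$$
We conclude by noting that $|Y|+|\dot Y|\le2N\le4\mu(|Y|+|\dot Y|)$.
\end{proof}

The second proposition is due to Horst \cite{Ho}. We recall its short proof.

\begin{prop}\label{horst}
Let $G\ge0$ be integrable on $\RR_+$, and let $\xi\in C^2([0,T];\RR)$ satisfy $|\ddot\xi|\le G(|\xi|)$. Then
$$
|\dot\xi(t)|^2\le|\dot\xi(0)|^2+4\int_0^\infty G(r)\,dr,\qquad t\in[0,T].
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{horst}]
Let $t_0$ be the last zero of $\dot\xi$ in $[0,t]$, and $t_0=0$ if there is none. The function $\xi$ is monotone on $[t_0,t]$, so that
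$$
|\dot\xi(t)|^2-|\dot\xi(t_0)|^2\le2\int_{t_0}^tG(|\xi|)|\dot\xi|\,d\tau\le2\int_\RR G(|r|)\,dr.
$$
Since $|\dot\xi(t_0)|\le|\dot\xi(0)|$, the result follows.
\end{proof}

\section{Weak solutions}\label{secweak}

In this section $f^0\in C^1_c$ is nonnegative and symmetric, but \eqref{van} is not assumed. The first two propositions concern the solution $f$ of $(\mathrm{V}_n)$. We begin with the energy estimate.

\begin{prop}\label{energy}
For all $t\ge0$,
$$
\iint|v|^2f(t)\,dx\,dv+\|\rho(t)\|_{L^{(d+2)/d}}\le C_0.
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $\mathcal E=\iint|v|^2f\,dx\,dv$. For every $R>0$ we have
$$
\rho\lesssim\|f^0\|_{L^\infty}R^d+R^{-2}\int|v|^2f\,dv.
$$
Optimizing in $R$ gives $\|\rho\|_{L^{(d+2)/d}}\le C_0\mathcal E^{d/(d+2)}$. Set $\vartheta=\frac{a(d+2)}{4d}\in\,]0,1[$. By \eqref{Kn}, the Hardy--Littlewood--Sobolev inequality and interpolation,
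$$
\Big|\int U\rho\,dx\Big|\lesssim\|\rho\|^2_{L^{2d/(2d-a)}}\le\|\rho\|_{L^1}^{2(1-\vartheta)}\|\rho\|_{L^{(d+2)/d}}^{2\vartheta}\le C_0\mathcal E^{a/2}.
$$
Conservation of energy yields $\mathcal E\le C_0+C_0\mathcal E^{a/2}$, and $a<2$.
\end{proof}

We next bound the velocities and the force.

\begin{prop}\label{vel}
For every $T>0$ there is $P_T\ge1$, independent of $n$, such that for $t\in[0,T]$
$$
|v|\le P_T\ \text{ on }\operatorname{supp}f(t),\qquad\|\nabla U(t)\|_{L^\infty}\le P_T.
$$
If $d=3$, then $P_T$ can be chosen independent of $T$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{vel}]
Let $Q(t)$ be one plus the largest speed in the support of $f$ on $[0,t]$. This quantity is finite, and $\|\rho(t)\|_{L^\infty}\le C_0Q(t)^d$. We split the convolution $\nabla K^n\star\rho$ at distance $R$. By \eqref{Kn} and Proposition \ref{energy},
$$
\|\nabla U\|_{L^\infty}\le C_0Q^dR^{1-s}+C_0R^{1-s-\frac{d^2}{d+2}}.
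$$
With $R=Q^{-(d+2)/d}$, this becomes
\begin{equation}\label{force}
\|\nabla U\|_{L^\infty}\le
\begin{cases}
C_0Q^{2s}\le C_0Q&\text{if }d=2,\\
C_0Q^{(4+5s)/3}\le C_0Q^{13/6}&\text{if }d=3.
\end{cases}
\end{equation}
It remains to bound $Q$. If $d=2$, then $Q(t)\le Q(0)+C_0\int_0^tQ\,d\tau$, and the Gronwall lemma applies.

Let now $d=3$ and set $m(r)=r^2\rho(t,r)$. By conservation of angular momentum, $|x\wedge v|\le C_0$ on the support of $f$. At distance $r$ from the origin, the tangential velocities therefore lie in a disk of area $C_0r^{-2}$. Distinguishing the radial speeds smaller and larger than $R$, we get
$$
m(r)\le C_0R+R^{-2}r^2\int|v|^2f\,dv.
$$
Optimizing in $R$ gives $m(r)^3\le C_0r^2\int|v|^2f\,dv$. By Proposition \ref{energy}, it follows that $\|m\|_{L^3(\RR_+)}\le C_0$. Lemma \ref{sphere} of the appendix and \eqref{Kn} then imply
$$
|\nabla U(t,x)|\le C_0|x|^{-\gamma},\qquad\gamma=\tfrac43+s\in\,\big]\tfrac43,\tfrac{11}6\big].
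$$
Combining this with \eqref{force}, we obtain $|\nabla U(t,x)|\le G(|x|)$ on $[0,T]$, where
$$
G(r)=C_0\min\big(Q(T)^{13/6},r^{-\gamma}\big).
$$
Since $1-\frac1\gamma\le\frac5{11}$, we have $\int_0^\infty G\,dr\le C_0Q(T)^{65/66}$. The function $G$ is nonincreasing, so each coordinate of a characteristic satisfies $|\ddot X_i|\le G(|X_i|)$. Proposition \ref{horst} gives
$$
Q(T)^2\le C_0+C_0Q(T)^{65/66},
$$
whence $Q(T)\le C_0$.
\end{proof}

These bounds and Theorem \ref{key} already give a global result for general symmetric data.

\begin{prop}\label{weak}
Let $0<s<\frac12$ and let $0\le f^0\in C^1_c$ be symmetric. Then \eqref{VR} has a global symmetric weak solution $f$ with the following properties. It is bounded, its support is compact on bounded time intervals, and it conserves the $L^p$ norms, $1\le p<\infty$. It is locally Lipschitz on $\RR_+\times\{x\wedge v\neq0\}$, and almost everywhere for $t\le T$
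\begin{equation}\label{partial}
|\nabla_{x,v}f(t,x,v)|\le\exp\Big(C_T\Big(1+\frac1{|x\wedge v|}\Big)\Big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $f^n$ be the solution of $(\mathrm{V}_n)$. Consider a characteristic $X$ issued from $z\in\operatorname{supp}f^0$, with angular momentum $|X\wedge\dot X|=\delta>0$. By Proposition \ref{vel}, \eqref{H1} holds with $P=P_T$, and $|X(t)|\ge\delta/P_T$ on $[0,T]$. Hence \eqref{H2} holds with $\lambda=\|f^0\|_{L^\infty}(1+P_T/\delta)$.

Since $s<\frac12$, the bounds \eqref{Wj} and \eqref{Bj} are summable in $j$. Taking \eqref{low} into account, we obtain the decomposition \eqref{idea} with
$$
W=\sum_{j=0}^nW_j,\qquad|W|+|B|\le C_T(1+\delta^{-1}).
$$
Each column of $DZ_t(z)$ is of the form $(Y,\dot Y)$ with $\ddot Y+\nabla^2U(t,X)Y=0$. Proposition \ref{lin} and \eqref{chain} thus give \eqref{partial} for $f^n$, uniformly in $n$. The equation gives a similar bound for $\partial_tf^n$.

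By the Ascoli theorem, a subsequence converges locally uniformly on $\RR_+\times\{x\wedge v\ne0\}$ to a function $f$. The functions $f^n$ are uniformly bounded, they are supported in a fixed compact set for $t\le T$, and $\{x\wedge v=0\}$ is a closed null set. Therefore the convergence also holds in $C([0,T];L^p)$ for all $p<\infty$. Since $|x|^{-a-1}\in L^{p'}_{\rm loc}$ for $p$ large, \eqref{Kn} shows that $\nabla K^n\star\rho^n$ converges to $\nabla K\star\rho$, uniformly on $[0,T]\times\RR^d$. We can then pass to the limit in the weak form of the equation and in the conservation of the $L^p$ norms.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We first bound the Lipschitz norm of the truncated solutions. We then prove uniqueness, and finally we remove the truncation.

\subsection{A priori estimates}

\begin{prop}\label{lip}
Let $f^0$ satisfy the assumptions of Theorem \ref{main}, and let $f$ be the solution of $(\mathrm{V}_n)$. Then
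$$
N_T:=\exp(1)+\sup_{0\le t\le T}\|\nabla_{x,v}f(t)\|_{L^\infty}\le C_T.
$$
If $d=3$, then $\log N_T\le C_0(1+T)$ for $s<\frac12$, and $\log N_T\le C_0(1+T)^2$ for $s=\frac12$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{lip}]
In this proof, $C$ depends only on $d,s,\kappa,f^0,A$ and on the constant $P_T$ of Proposition \ref{vel}. In particular it is independent of $T$ if $d=3$.

Both $f$ and $|x\wedge v|$ are constant along characteristics, so \eqref{van} is propagated. It follows that
$$
f(t,y,v)\le\min\big(\|f^0\|_{L^\infty},AP_T|y|\big),\qquad t\le T.
$$
Hence every characteristic $X$ issued from $z\in\operatorname{supp}f^0$ satisfies \eqref{H1} and \eqref{H2}, with
$$
P=P_T,\qquad\lambda=\max\big(\|f^0\|_{L^\infty},AP_T\big).
$$
The point is that $\lambda$ no longer depends on the characteristic.

\medskip
$\bullet$ \emph{The case $s<\frac12$.}
Summing \eqref{Wj} and \eqref{Bj} over $0\le j\le n$ and using \eqref{low}, we get \eqref{idea} with $|W|+|B|\le C$. Proposition \ref{lin} gives $|DZ_t(z)|\le Ce^{Ct}$. By \eqref{chain}, $N_T\le Ce^{CT}$.

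\medskip
$\bullet$ \emph{The case $s=\frac12$.}
Each block now contributes a constant to $B$, so we use Theorem \ref{key} only for $j\le J$, where
$$
J=\lceil2\log_2N_T\rceil.
$$
Note that $N_T$ is finite for each $n$. For the other blocks we write $\nabla^2U_j=\nabla K_j\star\nabla\rho$. Since $\|\nabla\rho\|_{L^\infty}\le CN_T$, the estimate \eqref{Kj} gives
$$
\sum_{J<j\le n}\|\nabla^2U_j\|_{L^\infty}\le C2^{-J/2}N_T\le C.
$$
Thus \eqref{idea} holds with
$$
W=\sum_{0\le j\le\min(J,n)}W_j,\qquad|W|\le C,\qquad|B|\le C(1+J)\le C\log N_T.
$$
We apply Proposition \ref{lin} with $\mu=C(\log N_T)^{1/2}$. Together with \eqref{chain}, it yields $N_T\le C\mu e^{3\mu T}$, and therefore
$$
\log N_T\le C(1+T)(\log N_T)^{1/2}.
$$
We conclude that $\log N_T\le C(1+T)^2$.
\end{proof}

\subsection{Uniqueness}

No symmetry is needed here. Let $f^1$ and $f^2$ be two classical solutions of \eqref{VR} on $[0,T]$ with the same data. Their difference $F=f^1-f^2$ satisfies
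$$
\partial_tF+v\cdot\nabla_xF-\nabla U^1\cdot\nabla_vF=\nabla(U^1-U^2)\cdot\nabla_vf^2.
$$
The supports are compact and $\nabla K$ is locally integrable, so
$$
\|\nabla(U^1-U^2)\|_{L^\infty}\le C\|F\|_{L^\infty},
$$
with $C$ depending on the supports. Integrating along the characteristics of $f^1$, we find
$$
\|F(t)\|_{L^\infty}\le C\sup_{[0,T]}\|\nabla_vf^2\|_{L^\infty}\int_0^t\|F(\tau)\|_{L^\infty}\,d\tau,
$$
and $F=0$ by the Gronwall lemma.

For symmetric data, the same computation applies when $f^1$ is the solution of $(\mathrm{V}_n)$. Its support is bounded uniformly in $n$, and by \eqref{Kn} the difference of the forces contains an additional term $O(2^{-n(1-s)})$. Hence the truncated solutions converge uniformly to the classical solution whenever the latter exists. In particular, the solution of Proposition \ref{weak} coincides with it, as claimed in the introduction.

\subsection{Existence}

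Let $f^n$ be the solution of $(\mathrm{V}_n)$. By Propositions \ref{vel} and \ref{lip} and the equation, on each interval $[0,T]$ these functions are supported in a fixed compact set and are uniformly Lipschitz in $(t,x,v)$. A subsequence therefore converges uniformly, for every $T$, to a function $f$ which obeys the same bounds. By \eqref{Kn}, the forces $\nabla K^n\star\rho^n$ converge uniformly to $\nabla U=\nabla K\star\rho$.

The density $\rho$ is Lipschitz. By \eqref{Kj}, the series
$$
\nabla^2U=\nabla^2K_{-1}\star\rho+\sum_{j\ge0}\nabla^2K_j\star\rho
$$
converges uniformly on $[0,T]\times\RR^d$, its general term being $O(2^{-j(1-s)})$. Thus $\nabla^2U$ is bounded and continuous. The limiting force has a $C^1$ flow $Z_t$, and the approximate flows converge to it. It follows that $f(t)=f^0\circ Z_t^{-1}$ is a global classical solution of \eqref{VR}. The bounds stated for $d=3$ are those of Propositions \ref{vel} and \ref{lip}.

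Assume finally that $f^0\in C^\infty$, and suppose that $f\in L^\infty([0,T];C^\beta)$ for some $\beta\ge1$. Choose $\varepsilon\in[\frac18,\frac14]$ such that $\beta+\varepsilon\notin\NN$. Interpolating between the two bounds in \eqref{Kj}, we get
$$
\|\nabla K_j\star\rho\|_{C^{\beta+\varepsilon}}\le C2^{-j(1-s-\varepsilon)}\|\rho\|_{C^\beta}.
$$
Hence $\nabla U\in L^\infty([0,T];C^{\beta+\varepsilon})$. The flow and its inverse then have the same local regularity, and so does $f$. By induction $f$ is smooth in $(x,v)$, and the equation gives smoothness in $t$. The proof of Theorem \ref{main} is complete.

\section*{Appendix: two lemmas on radial convolutions}
\setcounter{section}{1}
\setcounter{Theo}{0}
\renewcommand{\thesection}{\Alph{section}}

We first prove the lemma used in Section \ref{comm}.

\begin{proof}[Proof of Lemma \ref{flat}]
Write $y=y_1e+y'$ with $y'\perp e$. Since $a+2=d+s$,
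$$
\nabla^2K_j\star\rho(x)=\ell^{-d-s}\iint(\nabla^2H)\Big(\frac{(r-y_1)e-y'}{\ell}\Big)\rho(|y|)\,dy_1\,dy'.
$$
The integrand is supported in $|y'|\le\ell$, $|y_1-r|\le\ell$, where $y_1>0$. For fixed $y'$ we take $r'=|y|$ as a new variable, so that
$$
y_1=(r'^2-|y'|^2)^{1/2},\qquad dy_1=\frac{r'}{y_1}\,dr'.
$$
The support is contained in the set $\{|y'|\le\ell,\ |r'-r|\le2\ell\}$, whose measure is $O(\ell^d)$. On this set $2\ell\le\frac r2\le r'\le2r$, and therefore
$$
0\le r'-y_1\le\frac{2\ell^2}{r},\qquad0\le\frac{r'}{y_1}-1\lesssim\frac{\ell^2}{r^2}.
$$
We replace $y_1$ by $r'$ in the argument of $\nabla^2H$, and the Jacobian by $1$. This changes the factor multiplying $\rho$ by $O(\ell/r)$. The total error is at most
$$
C\ell^{-s}\,\frac\ell r\,\sup_{|y|\le2r}|\rho(y)|.
$$
In the remaining integral, the derivatives of $H$ in directions orthogonal to $e$ have zero integral in $y'$. Since $H$ is radial,
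$$
\int_{e^\perp}(\nabla^2H)\Big(\tau e-\frac{y'}\ell\Big)dy'=\ell^{d-1}h''(\tau)\,e\otimes e.
$$
Taking $\tau=(r-r')/\ell$ and integrating in $r'$ gives $q\,e\otimes e$.
\end{proof}

The second lemma was used in the proof of Proposition \ref{vel}.

\begin{lemm}\label{sphere}
Let $0<s\le\frac12$, let $\rho\ge0$ be radial on $\RR^3$, and set $m(r)=r^2\rho(r)$. Then
$$
\int_{\RR^3}\frac{\rho(y)}{|x-y|^{2+s}}\,dy\lesssim|x|^{-\frac43-s}\,\|m\|_{L^3(\RR_+)}.
$$
\end{lemm}

\begin{proof}
Let $r=|x|$. The integral equals $\int_0^\infty k(r,r')m(r')\,dr'$, where
$$
k(r,r')=\int_{\mathbb S^2}\frac{d\omega}{|x-r'\omega|^{2+s}}=\frac{2\pi}{s\,rr'}\Big(|r-r'|^{-s}-(r+r')^{-s}\Big).
$$
The function $k(1,\cdot)$ is bounded near $0$, is $O(|1-r'|^{-s})$ near $1$, and is $O(r'^{-2-s})$ at infinity. Since $\frac32s<1$, it belongs to $L^{3/2}(\RR_+)$. By homogeneity,
$$
\|k(r,\cdot)\|_{L^{3/2}}=r^{-2-s+\frac23}\,\|k(1,\cdot)\|_{L^{3/2}},
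$$
and the H\"older inequality gives the result.
\end{proof}

\end{document}
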